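\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,fullpage}
\newcommand{\halmos}{\hfill$\Box$\medskip}
\newcommand{\Pf}{\noindent{\bf Proof}\\}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\RR}{\mathbb R}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Exact tail asymptotics for the $GI/GI/1$ SRPT queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Nuyens and Zwart found the exponential decay rate of the sojourn time in the light-tailed $GI/GI/1$ queue under the shortest remaining processing time discipline (SRPT). We determine the tail probability itself, up to a factor $1+o(1)$. Inter-arrival times are non-lattice, and the service-time distribution is arbitrary apart from Cram\'er's condition for the busy period. For the usual continuous distributions the tail is $Cx^{-5/2}e^{-\gamma x}$, which is lighter than the busy-period tail by a factor of order $x$. If the service-time distribution has an atom at its right endpoint, the power of $x$ is $-3/2$, $-1/2$ or $0$. All constants are identified. An example shows that the factor $x$ can be lost without Cram\'er's condition.

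\smallskip\noindent
{\it Keywords \& Phrases:} busy period, exact asymptotics, ladder heights, shortest remaining processing time, sojourn time.
\end{abstract}

\section{Introduction}

SRPT minimizes the mean sojourn time in a single-server queue (Schrage \cite{Sch}), but it does so by making large customers wait. The cost shows in the tail of the stationary sojourn time $V$. For the $GI/GI/1$ queue with light-tailed service times, Nuyens \& Zwart \cite{NZ} computed the limit of $-x^{-1}\log\PP\{V>x\}$. If the service time has no mass at the right endpoint of its distribution, this limit is the decay rate $\gamma$ of the busy period, the worst possible value. If there is such mass, the limit is the decay rate of an auxiliary priority queue.

These results were extended to wider classes of disciplines by Nuyens, Wierman \& Zwart \cite{NWZ}, and Scully \& Van Kreveld \cite{SK} classified age-based disciplines in a similar way. Both papers work on the logarithmic scale in the light-tailed case. On that scale SRPT cannot be told apart from preemptive LIFO, whose sojourn time is a busy period. Exact asymptotics are known for the busy period (Palmowski \& Rolski \cite{PR}, Denisov \& Shneer \cite{DS}), for the two-class $M/G/1$ priority queue (Abate \& Whitt \cite{AW}), and for disciplines close to FIFO (Grosof {\em et al.}\ \cite{Nudge}, Yu \& Scully \cite{YS}). Precise asymptotics are listed in \cite{NZ} as a topic for further research, and we know of no such result for the SRPT sojourn time, even in the $M/M/1$ queue.

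This paper gives an asymptotic equivalent of $\PP\{V>x\}$. Theorem \ref{nomass} covers the case without mass at the endpoint. It assumes Cram\'er's condition but no regularity of the service-time distribution, which may have atoms, gaps or a lattice support. For phase-type, gamma, uniform and many other distributions it reduces to
\[
\PP\{V>x\}\sim C_V\,x^{-5/2}e^{-\gamma x},
\]
whereas the busy period has a tail of order $x^{-3/2}e^{-\gamma x}$. Informally, a busy period of length $x$ contains of the order of $x$ customers, and a given customer stays until its end only if it is among the few largest. Theorem \ref{mass} covers every distribution with mass at the endpoint. There we find the three regimes that Abate \& Whitt \cite{AW} found for priority queues with Poisson input.

As in Schrage \& Miller \cite{SM}, we view the sojourn time as a sum of busy periods with truncated service times. We analyze these through the Spitzer--Baxter identities, a route taken for first-passage times in \cite{BD,DS}. Differentiating such an identity to obtain local estimates is also a known device; see \cite{AD,VW}. The main difficulty here is that the truncation level falls while the customer is served, and that the relevant customer sizes move to the endpoint as $x$ grows. All estimates must therefore be uniform in both quantities.

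Section \ref{s2} contains the notation and the uniform estimates for one busy cycle. Section \ref{s3} treats a sequence of cycles with falling truncation levels. The two main theorems are in Section \ref{s4}. Section \ref{s5} derives the power $-5/2$ and discusses Poisson arrivals, non-preemptive service and the role of Cram\'er's condition. Section \ref{s6} concludes.

\section{Preliminaries: truncated busy cycles}\label{s2}

The server works at unit speed. Generic inter-arrival and service times $A$ and $B$ are strictly positive, with $\rho=\EE B/\EE A<1$ and $\PP\{B>A\}>0$. Throughout, $A$ is {\em non-lattice}: it is not concentrated on a set $b+d\mathbb Z$. Ties are broken in favor of the earlier arrival. A departure, with the choice of the next customer, precedes a simultaneous arrival. We write $\Phi_X(s)=\EE e^{sX}$, and $C$ and $\varepsilon$ denote positive constants that may change from line to line.

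Let $W$ be the stationary workload at arrivals. By Kingman's bound, $\PP\{W>x\}\le e^{-\gamma_wx}$ with $\gamma_w=\sup\{s:\Phi_A(-s)\Phi_B(s)\le1\}$. Let $x_B\le\infty$ be the right endpoint of $B$, and $q=\PP\{B=x_B\}$. For $0<u\le x_B$ put $B^u=B1\{B<u\}$, and define $\Psi_u$ and $\gamma_u$ by
\begin{equation}\label{psi}
\Phi_A(-\Psi_u(s))\,\Phi_{B^u}(s)=1,\qquad \gamma_u=\sup_{s\ge0}\{s-\Psi_u(s)\}.
\end{equation}
For $u=x_B$ we write $B^*$, $\Psi$ and $\gamma$. If $q=0$, then $B^*=B$ and $\gamma$ is the decay rate of the busy period. If $q>0$, then $\Psi$ is the function $\Psi_1$ of \cite{NZ}. Unless we say otherwise, we assume Cram\'er's condition:
\begin{equation}\tag{C}
\Psi'(\theta)=1\quad\text{and}\quad\Phi_{B^*}(\theta+3\eta)<\infty\quad\text{for some }\theta,\eta>0.
\end{equation}
For $q=0$, this holds whenever $B$ is light-tailed and $\Phi_B(s)\to\infty$ as $s$ increases to the (finite or infinite) abscissa of convergence. Put
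\[
\alpha=\Psi(\theta)=\theta-\gamma,\qquad c=(2\pi\Psi''(\theta))^{-1/2}.
\]
If $B^*$ is arithmetic with span $d$, let $m$ be $d$ times counting measure on $d\mathbb Z$. Otherwise let $m$ be Lebesgue measure. The function
\[
\omega(x)=\gamma\int_{(x,\infty)}e^{-\gamma(t-x)}m(dt)
\]
equals $1$ in the non-arithmetic case. In the arithmetic case it has period $d$ and is bounded away from $0$ and $\infty$.

We measure the effect of truncation by
\[
\delta(u)=\EE\{e^{(\theta+2\eta)B};\,u\le B<x_B\}\le Ce^{-\eta u}.
\]
As $\delta(u)\to0$, the function $\Psi_u-\Psi$ and its first two derivatives are $O(\delta(u))$ on $[\theta/2,\theta+\eta]$. Hence $\Psi_u'(\theta_u)=1$ has a solution, and $\theta_u-\theta$ and $\gamma_u-\gamma$ are $O(\delta(u))$. Conversely, $\gamma_u-\gamma\ge\Psi(\theta)-\Psi_u(\theta)$, and the right side is bounded away from zero when $\delta(u)$ is.

Fix a small $\delta_0>0$. Call $(y,s)$ {\em admissible} if $\delta(y)\le\delta_0$ and $\theta_y-\delta_0\le s\le\theta_y$. For such a pair we always write
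\[
a=\Psi_y(s),\qquad\beta=s-a\le\gamma_y.
\]
Constants do not depend on the admissible pair. The notation $(y,s)\to*$ means that $\delta(y)\to0$ and $s\to\theta$. Under $\PP_{y,s}$ the pairs $(A_n,B_n^y)$ are i.i.d., with density $e^{sB^y-aA}$ with respect to their original law. We abbreviate $\tP=\PP_{x_B,\theta}$. If $\mu_A$ and $\mu_B$ are the means under $\PP_{y,s}$, differentiation of (\ref{psi}) gives $\Psi_y'(s)=\mu_B/\mu_A\le1$. It also gives $\Psi''(\theta)=\sigma^2/\mu$, where $\mu=\tE A=\tE B^*$ and $\sigma^2$ is the variance of $B^*-A$ under $\tP$.

Let $S_n^A$ and $S_n^B$ be the partial sums of the inter-arrival times and the truncated service times, and set
\[
\Lambda(dt,di)=\sum_{n\ge1}\frac1n\,\PP_{y,s}\{S_n^B\in dt,\ S_n^A-S_n^B\in di\}.
\]

\begin{Lemma}\label{local}
For $t\ge0$ and $v\in\RR$ we have $\Lambda([t,t+1]\times[v,v+1])\le C(1+t)^{-3/2}$. If $(y,s)\to*$, $t\to\infty$ and $v=t(1/\Psi_y'(s)-1)+o(\sqrt t)$, then, uniformly in intervals $\Delta\subset[t,t+1]$ and $J\subset[v,v+1]$,
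\[
t^{3/2}\Lambda(\Delta\times J)=c\,m(\Delta)|J|+o(1).
\]
\end{Lemma}
\Pf
We use Stone's local limit theorem, in its uniform version for exponential tilts of a non-lattice law (\cite{Stone}; \cite{Bor}, Sections 8.7 and 9.3). It states that
\[
\sqrt n\,\PP_{y,s}\{S_n^A\in J\}=|J|\,\varphi\big((\inf J-n\mu_A)/\sqrt n\big)+o(1),\qquad n\to\infty,
\]
uniformly in intervals with $|J|\le1$ and in $a$ in compact subsets of $(0,\infty)$. Here $\varphi$ is the centered normal density with the variance of the tilted $A$.

The sums $S_n^A$ and $S_n^B$ are independent. The terms of $\Lambda$ with $n\le\varepsilon t$ are exponentially small in $t$, by the Chernoff bound for $S_n^B$. The expected number of visits of $(S_n^B)$ to a unit interval is bounded. This proves the upper bound, and shows that
\[
t^{3/2}\Lambda(\Delta\times J)=|J|\,\EE_{y,s}\sum_{n>\varepsilon t}\psi_n1\{S_n^B\in\Delta\}+o(1),\qquad
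\psi_n=\Big(\frac tn\Big)^{3/2}\varphi\Big(\frac{t+v-n\mu_A}{\sqrt n}\Big).
\]
In this range $\psi_n$ is bounded and $\psi_{n+1}-\psi_n=O(t^{-1/2})$. Fix $b$, and let $\tau$ be the first $n$ with $S_n^B>t-b$. The number of further steps needed to pass $t+1$ has bounded second moment, so we may replace $\psi_n$ by $\psi_\tau$. We have $\tau/t\to1/\mu$ in probability. By the central limit theorem and the assumption on $v$, the variable $(t+v-\tau\mu_A)/\sqrt\tau$ is asymptotically centered normal, with the $\tP$-variance of $B^*$. Hence $\EE_{y,s}\psi_\tau\to\mu^{3/2}(2\pi\sigma^2)^{-1/2}$.

Given the past at time $\tau$, the expected number of visits to $\Delta$ is the renewal measure of $\Delta-S_\tau^B$. On $[0,b+1]$ this renewal measure converges in total variation to the one under $\tP$. The overshoot $S_\tau^B-(t-b)$ is tight, uniformly in $b$. By Blackwell's theorem, the expected number of visits minus $m(\Delta)/\mu$ therefore tends to zero in probability when first $t\to\infty$ and then $b\to\infty$. Since $c=(\mu/2\pi\sigma^2)^{1/2}$, the lemma follows.
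\halmos

A {\em cycle with threshold $u$} is a busy cycle of the queue with service times $B^u$. With $N=\min\{n\ge1:S_n^A\ge S_n^B\}$, its busy and idle periods are $P^u=S_N^B$ and $I^u=S_N^A-S_N^B$. Either may be zero. Note that $P^u$ increases with $u$ and that $I^u\le A_N$. Under a tilted measure we drop the superscript. For admissible $(y,s)$ and $u\le y$, let
\[
K_u(dt,di)=e^{\beta t-ai}\,\PP\{P^u\in dt,\ I^u\in di\}.
\]
This is the law of the cycle for a killed random walk, whose steps have the sub-probability law $e^{sB^u-aA}d\PP$. In particular, $K_y$ is the law of $(P,I)$ under $\PP_{y,s}$. Let $Q$ be the law of $(P,I)$ under $\tP$, and put
\[
\nu(di)=e^{\alpha i}\,\tP\{I>i\}\,di,\qquad i\ge0.
\]
The Spitzer--Baxter identities for the busy cycle (Kingman \cite{Kin}; see also \cite{Fel}, Chapter XVIII) read
\begin{align}
&\sum_{k\ge1}K_y^{*k}/k=\Lambda\quad\text{on }\{i\ge0\},\label{sb1}\\
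&\sum_{n\ge0}\PP\{N>n,\ S_n^B\in\cdot\}=\sum_{k\ge0}M^{*k}/k!,\qquad M=\sum_{n\ge1}\frac1n\PP\{S_n^B\in\cdot,\ S_n^A<S_n^B\}.\label{sb2}
\end{align}
Below, $\|\cdot\|$ is the total variation norm.

\begin{Lemma}\label{cyclebounds}
If $\delta(u)\le\delta_0$, then for $t,b\ge0$,
\begin{equation}\label{cb}
\PP\{P^u\ge t,\ I^u\ge b\}\le C\,\PP\{A\ge b\}(1+t)^{-3/2}e^{-\gamma_ut}.
\end{equation}
For admissible $(y,s)$ and all $u\le y$,
\begin{equation}\label{tv}
\|K_u-K_y\|\le C\delta(u)^{1/3},\qquad\|K_u-Q\|\le C(\delta(u)+|s-\theta|)^{1/3}.
\end{equation}
\end{Lemma}
\Pf
For the pair $(u,\theta_u)$ we have $e^{\gamma_ut}M(dt)=\int_{i<0}e^{ai}\Lambda(dt,di)$. By Lemma \ref{local}, this measure gives mass at most $C(1+t)^{-3/2}$ to $[t,t+1]$. Its $k$-fold convolution gives mass at most $C^kk^{5/2}(1+t)^{-3/2}$, since one of the $k$ summands is at least $t/k$. So the left side of (\ref{sb2}), weighted by $e^{\gamma_ut}$, gives mass at most $C(1+t)^{-3/2}$ to $[t,t+1]$. The same holds after convolution with $e^{\gamma_ut}\PP\{B^u\in dt\}$. Now (\ref{cb}) follows from
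\[
\PP\{P^u\ge t,\ I^u\ge b\}\le\sum_{n\ge0}\PP\{N>n,\ S_{n+1}^B\ge t\}\,\PP\{A\ge b\}.
\]

By (\ref{cb}), for $u\le y$,
\begin{equation}\label{half}
K_u((t,\infty)\times\RR_+)\le\EE\{e^{\beta P^y};P^y>t\}\le Ct^{-1/2}.
\end{equation}
Under $\PP_{y,s}$, the expected number of steps until $S_n^B$ exceeds $t\ge1$ is at most $Ct$. Hence a killed walk whose step law is within distance $\epsilon\le1$ of that under $\PP_{y,s}$ can be coupled with the latter walk so that the cycles differ with probability at most $C(t^{-1/2}+\epsilon t)$. Choose $t=\epsilon^{-2/3}$. For the two inequalities in (\ref{tv}), the distance between the step laws is $O(\delta(u))$ and $O(\delta(u)+|s-\theta|)$, respectively.
\halmos

Another consequence of (\ref{cb}) is
\begin{equation}\label{idle}
\EE_{y,s}\{e^{aI};I\ge b\}=\EE\{e^{\beta P^y};I^y\ge b\}\le C\,\PP\{A\ge b\}.
\end{equation}
Thus $\nu$ is finite, and $e^{ai}\PP_{y,s}\{I>i\}di\to\nu$ in total variation as $(y,s)\to*$.

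\begin{Prop}\label{cycle}
Let $t\to\infty$, $\delta(u)\to0$ and $h=o(t)$. Uniformly over non-increasing functions $g:\RR_+\to[0,h]$ with values in the support of $m$,
\[
t^{3/2}e^{\gamma_ut}\,\PP\{P^u+g(I^u)>t\}=\frac c\gamma\,\omega(t)\int e^{\gamma_ug(i)}\nu(di)+o\big(e^{\gamma_ug(0)}\big).
\]
\end{Prop}
\Pf
Use the pair $(u,\theta_u)$, and let $\Lambda_1=t\Lambda(dt,di)$ on $\{i\ge0\}$. Multiplying (\ref{sb1}) by $t$ gives $\Lambda_1=(tK_u)*\sum_{k\ge0}K_u^{*k}$, so that
\[
tK_u=\Lambda_1-K_u*\Lambda_1.
\]
We evaluate this on $\Delta\times[0,b]$, where $\Delta\subset[t,t+1]$ is an interval. In the convolution, cycles with $P>t/2$ contribute $O(1/t)$, by Lemma \ref{local} and $K_u\le\Lambda$. For the other cycles the integrand is $O(t^{-1/2})$. Lemma \ref{local}, (\ref{tv}) and bounded convergence then give
\begin{equation}\label{Kloc}
t^{3/2}K_u(\Delta\times[0,b])=c\,m(\Delta)\big(b-\tE(b-I)^+\big)+o(1)=c\,m(\Delta)\int_0^b\tP\{I>i\}di+o(1).
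\end{equation}
Now undo the change of measure, and control large values of $P^u-t$ and $I^u$ by (\ref{cb}). For every interval $J\subset\RR_+$ we obtain
\begin{equation}\label{tailJ}
t^{3/2}e^{\gamma_ut}\,\PP\{P^u>t,\ I^u\in J\}=(c/\gamma)\,\omega(t)\nu(J)+o(1).
\end{equation}

Finally, split $\RR_+$ into finitely many intervals of $\nu$-measure at most $\epsilon$. On each of them, bound $g$ by its supremum and its infimum, and apply (\ref{tailJ}) with $t$ reduced by these values. Such shifts leave $\omega$ unchanged. Since $g$ is monotone, the resulting upper and lower sums for $\int e^{\gamma_ug}d\nu$ differ by at most $\epsilon e^{\gamma_ug(0)}$. Let $\epsilon\downarrow0$.
\halmos

\section{A busy period with a falling threshold}\label{s3}

Consider a workload $Z$ that starts at $r>0$ and decreases at unit rate until it reaches zero. Customers arrive at times $0,A_1,A_1+A_2,\dots$. A customer arriving before $Z$ reaches zero is admitted, and its service time is added to $Z$, if this service time is smaller than both $y$ and the infimum of $Z$ so far. Let $D_y(r)$ be the total admitted work. Let $\bar D_y(r)$ be the same quantity when all service times smaller than $y$ are admitted. Both are zero for $r\le0$. By induction over the arrivals, both are pathwise non-decreasing in $r$ and $y$, and $D_y\le\bar D_y$.

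The Chernoff bound gives a first estimate, which does not require (C). If $s'>a'>\Psi_y(s')$ and $r\ge0$, then
\begin{equation}\label{chernoff}
\EE e^{(s'-a')\bar D_y(r)}\le\sum_{n\ge0}\EE\{e^{(s'-a')S_{n+1}^B};S_n^A-S_n^B\le r\}\le\frac{\Phi_{B^y}(s')\,e^{a'r}}{1-\Phi_{B^y}(s')\Phi_A(-a')}.
\end{equation}
This also bounds $P^y$, as $P^y\le\bar D_y(1)$.

For sharper estimates, we cut the path at the arrivals that find $Z$ at its running infimum. This gives levels $r_0=r$ and $r_{j+1}=r_j-I_j$, where, given the past, $(P_j,I_j)$ is a cycle with threshold $r_j\wedge y$. With $T_j=P_0+\dots+P_{j-1}$, the variable $D_y(r)$ is $T_j$ at the first $j$ for which $r_j\le0$. For admissible $(y,s)$, put
\[
\Gamma(d\tau,dv)=\sum_{j\ge0}\EE\{e^{\beta T_j-a(r-r_j)};\,T_j\in d\tau,\ r_j\in dv\},\qquad v>0.
\]
This is the occupation measure of a killed Markov chain that uses the kernel $K_{v\wedge y}$ at level $v$. Since $\rho<1$, cycles with $N=1$ show that every $K_u$ gives mass at least $\varepsilon$ to $\{i\ge\varepsilon\}$. Therefore
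\begin{equation}\label{occ}
\Gamma(\RR_+\times[v,v+1])\le C,\quad\text{and the $j$th term of $\Gamma$ has mass at most }Ce^{-\varepsilon j/(1+r)}.
\end{equation}
The same is true if all thresholds equal $y$.

Let $\Gamma'$ be the occupation measure when the kernel is $K'$ at every level, where $K'=K_y$ or $K'=Q$. Let $E\subset(0,\infty)$ be an interval that is unbounded above. Since levels only decrease, the resolvent identity $\Gamma-\Gamma'=\Gamma(K-K')\Gamma'$ and (\ref{occ}) give, for every $n$,
\begin{equation}\label{resolvent}
|\Gamma-\Gamma'|\big(\RR_+\times(E\cap[n,n+1])\big)\le C\int_{v\in E}\|K_{v\wedge y}-K'\|\,\Gamma(d\tau,dv).
\end{equation}

\begin{Lemma}\label{crude}
For admissible $(y,s)$ and $r,t\ge0$,
\[
\EE e^{\beta\bar D_y(r)}\le Ce^{ar},\qquad\PP\{\bar D_y(r)>t\}\le C(1+r)^4(1+t)^{-3/2}e^{ar-\beta t}.
\]
Consequently, $\EE\{e^{\beta\bar D_y(r)};\bar D_y(r)>h\}\le C(1+r)^4h^{-1/2}e^{ar}$.
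\end{Lemma}
\Pf
Decompose according to the level at which the last cycle starts. By (\ref{occ}) and (\ref{idle}), the first expectation is at most $C\sum_{n\ge0}e^{a(r-n)}\EE e^{\beta P^y}\le Ce^{ar}$.

The probability that there are exactly $k$ cycles and that $\bar D_y(r)\in[t,t+1]$ is at most
\[
e^{ar-\beta t}\,\EE_{y,s}\{e^{aI_{k-1}};\ T_k\in[t,t+1],\ I_0+\dots+I_{k-2}<r\}.
\]
The cycles are i.i.d., and one of them has $P_j\ge t/k$. Integrate over that cycle first, after removing its idle time from the last constraint. By (\ref{cb}), this gives a factor $Ck^{3/2}(1+t)^{-3/2}$. The other cycles give a factor $Ce^{-\varepsilon k/(1+r)}$, by (\ref{idle}) and (\ref{occ}). It remains to sum over $j$, over $k$, and over unit intervals.
\halmos

A large value of $D_y(r)$ is typically caused by one long cycle. The cycles after it change only the constant in the asymptotics, through the function
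\begin{equation}\label{kappa}
\kappa(r)=e^{-\alpha r}\int\EE e^{\gamma D_{x_B}(r-i)}\,\nu(di),\qquad r\ge0.
\end{equation}

\begin{Lemma}\label{kap}
The function $\kappa$ is continuous and positive, is constant on $[x_B,\infty)$, and has a limit $\kappa_*\in(0,\infty)$ as $r\to x_B$. If $y\to x_B$ and $s\to\theta$ through admissible pairs, then, uniformly in $r\ge0$,
\[
e^{-ar}\int\EE e^{\beta D_y(r-i)}\,\nu(di)=\kappa(r\wedge y)+o(1).
\]
\end{Lemma}
\Pf
Let $k(v)=e^{-av}\EE e^{\beta D_y(v)}$. For $v\le0$ this equals $e^{-av}$. For $v>0$ it is bounded, and $k(v)=\int k(v-i)K_{v\wedge y}(dt,di)$. By Lemma \ref{crude} and the remark after (\ref{idle}), the left side in the lemma differs by a uniform $o(1)$ from
\[
\kappa_{y,s}(r)=\int_0^\infty k(r-i)\,\PP_{y,s}\{I>i\}\,di=\EE_{y,s}\int_{r-I}^rk(v)\,dv.
\]
Moreover, $\kappa=\kappa_{x_B,\theta}$. The function $\kappa_{y,s}$ is absolutely continuous, with derivative
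\begin{equation}\label{deriv}
k(r)-\EE_{y,s}k(r-I)=\int k(r-i)\,(K_{r\wedge y}-K_y)(dt,di).
\end{equation}
This vanishes for $r\ge y$. For $r<y$, the part $i<r$ is $O(\delta(r)^{1/3})$ by (\ref{tv}), and the part $i\ge r$ is at most $2e^{-ar}\EE e^{\beta P^y}$ in absolute value. So all these derivatives are bounded by $Ce^{-\varepsilon r}$, and the functions $\kappa_{y,s}$ are equicontinuous on $[0,\infty]$.

For fixed $r<x_B$ and $y\ge r$ we have $D_y(r-i)=D_{x_B}(r-i)$. Lemma \ref{crude} provides uniform integrability, so $\kappa_{y,s}(r)\to\kappa(r)$. Uniform convergence follows.

It remains to show that $\kappa_*>0$ if $x_B=\infty$. Take the pair $(x_B,\theta)$. By (\ref{tv}) and (\ref{occ}), the chain is killed at a level above the integer $\ell$ with probability at most $C\sum_{n\ge\ell}\delta(n)^{1/3}$. This is below $1/2$ for large $\ell$. Since $k(v)\ge e^{-\alpha\ell}$ for $v\le\ell$, we get $k\ge e^{-\alpha\ell}/2$ everywhere.
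\halmos

From now on, $0=L_0\le L_1\le\cdots$ is a random walk whose steps have the law of $I$ under $\tP$. It is independent of everything else. The limit $y\to x_B$ includes the case $y=x_B<\infty$. Given $x$ and $y$, put
\[
f(v)=e^{-(\gamma_{v\wedge y}-\gamma_y)x}\,1\{v>0\},\qquad F=\sum_{n\ge0}f(y-n)\ge1.
\]
The function $f$ is non-decreasing, with values in $[0,1]$. Hence its integral over $(0,y+z]$, against any measure that gives mass at most $1$ to unit intervals, is at most $C(1+z^+)F$.

\begin{Prop}\label{small}
Let $x\to\infty$, $y\to x_B$ and $s=\theta_y$. For $0\le w\le\sqrt x$ and $r=y+z\le2x^{1/40}$, put
\[
\Theta=x^{3/2}e^{\beta(x-w)-ar}\,\PP\{D_y(r)>x-w\}.
\]
Then $\Theta\le C(1+z^+)F$. For fixed $z$, with $Y_j=y\wedge(r-L_j)$,
\[
\Theta=\frac c\gamma\,\omega(x-w)\sum_{j\ge0}\EE\{\kappa(Y_j)f(Y_j);\,Y_j>0\}+o(F).
\]
\end{Prop}
\Pf
We may assume that $r>0$. Write $t=x-w$ and $D=D_y(r)$. Take $h\sim\sqrt x$ in the support of $m$. On $\{D>t\}$, let $j$ be the index with $T_j\le h<T_{j+1}$.

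{\em Step 1: little work is admitted after cycle $j$.} Suppose that $r_{j+1}\in(n,n+1]$ for an integer $n\ge0$. Then $T_{j+1}\le\bar D_y(r-n)$ pathwise. Given the past, $D-T_{j+1}$ is stochastically smaller than $\bar D_y(n+1)$. Let $X_n$ and $X_n'$ be independent copies of these two bounds. By Lemma \ref{crude}, summing over unit intervals for $X_n$,
\begin{align*}
\PP\{D>t,\ D-T_{j+1}>h\}&\le\sum_{0\le n<r}\PP\{X_n>h,\ X_n'>h,\ X_n+X_n'>t\}\\
&\le C(1+r)^9h^{-1/2}x^{-3/2}e^{ar-\beta t}.
\end{align*}
Since $(1+r)^9h^{-1/2}\to0$, we may replace $D$ by $T_{j+1}+(D-T_{j+1})\wedge h$. Thus
\begin{equation}\label{theta}
\Theta=\int_{\tau\le h}p(v,t-\tau)\,\Gamma(d\tau,dv)+o(1),
\end{equation}
where, with $u=v\wedge y$ and with the process $D_y(\cdot)$ independent of $(P^u,I^u)$,
\[
p(v,t')=x^{3/2}e^{\beta t'-av}\,\PP\{P^u+D_y(v-I^u)\wedge h>t'\}.
\]

{\em Step 2: the long cycle.} We claim that, uniformly in the range of integration,
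\begin{equation}\label{pclaim}
p(v,t-\tau)=(c/\gamma)\,\omega(t)\kappa(u)f(v)(1+o(1))+O(x^{-1/8}).
\end{equation}
By passing to subsequences, it suffices to treat two cases. If $\delta(u)$ stays away from zero, then $f(v)$ is exponentially small in $x$. So is $p$, by (\ref{chernoff}) with threshold $u$, $s'=\theta$ and a fixed $a'<\alpha$.

If $\delta(u)\to0$, condition on $D_y(\cdot)$ and apply Proposition \ref{cycle} with $g(i)=D_y(v-i)\wedge h$. Note that $\omega(t-\tau)=\omega(t)$. For $x'=x+O(h)$, we have $\sup_{b\ge0}|e^{-bx'}-e^{-bx}|=O(h/x)$, and therefore
\[
e^{-\gamma_u(t-\tau-g(i))}=e^{-\beta(t-\tau-g(i))}\big(f(v)+O(h/x)\big).
\]
Take expectations. By Lemma \ref{crude}, $e^{-av}\EE e^{\beta g(0)}\le C$, and removing the truncation at $h$ costs $O((1+r)^4h^{-1/2})=O(x^{-1/8})$. Lemma \ref{kap} now gives (\ref{pclaim}).

The total mass of $\Gamma$ is $O(1+r)$, so the last term in (\ref{pclaim}) contributes $o(1)$ to (\ref{theta}). Together with (\ref{occ}), this proves the upper bound for $\Theta$.

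{\em Step 3: the level of the long cycle.} By (\ref{half}) and (\ref{occ}),
\[
\Gamma\{\tau>h\}\le C\sum_j\min\{j^{3/2}h^{-1/2},\,e^{-\varepsilon j/(1+r)}\}\to0,
\]
as one sees by splitting the sum at $j=x^{1/20}$. So we may drop the restriction $\tau\le h$ when integrating the main term of (\ref{pclaim}).

Fix $\epsilon>0$, and let $E=\{v:\delta(v\wedge y)\le\epsilon\}$. Outside $E$, the function $f$ is exponentially small in $x$. On $E$ we apply (\ref{resolvent}) with $K'=Q$. Since $\theta_y-\theta=O(\delta(y))$ and $\delta(u)\le Ce^{-\eta u}$, its right side is at most $C(1+z^+)\epsilon^{1/6}$. Hence replacing $\Gamma$ by $\Gamma'$ changes the integral by at most $C(1+z^+)^2\epsilon^{1/6}F+o(1)$. The level marginal of $\Gamma'$ is $\sum_j\PP\{r-L_j\in dv\}$. Let $\epsilon\downarrow0$.
\halmos

If the support of $B$ has very long gaps, customers of size larger than any small power of $x$ can matter as well. The next result covers them.

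\begin{Prop}\label{large}
Let $x_B=\infty$, $x\to\infty$ and $x^{1/40}<y=o(x)$. Let $s$ solve $\Psi_y'(s)=1-y/x$, and put $\ell=\log^2x$. Uniformly for $|r-y|\le\ell$ and $|t-(x-y)|\le\ell$,
\[
\PP\{D_y(r)>t\}\sim\frac{c\,\kappa_*}{\gamma\,\tE I}\,\omega(t)\,y\,x^{-3/2}e^{ar-\beta t}.
\]
\end{Prop}
\Pf
The pair $(y,s)$ is admissible and tends to $*$. Take $h\sim x^{1/4}$ in the support of $m$. Call a quantity negligible if it is $o(x^{-k})$ for every $k$.

By (\ref{tv}) and (\ref{resolvent}), on the levels $v>\ell$ the measure $\Gamma$ differs by negligible total mass from the image of $\sum_kK_y^{*k}$ under $v=r-i$. On $\{y/2\le i\le2y\}$, the part of this sum with $|k\tE I/i-1|>\epsilon$ is negligible for every $\epsilon>0$. This follows from the Chernoff bound, because $\EE_{y,s}I\to\tE I$ and (\ref{idle}) holds. Hence, by (\ref{sb1}), the sum equals $(1+o(1))(i/\tE I)\Lambda$ there, up to negligible mass. Lemma \ref{local} now gives, again up to negligible mass,
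\begin{equation}\label{g1}
\Gamma([\tau,\tau+1]\times[v,v+1])\le Cyx^{-3/2},\qquad\tau\ge x/4,\quad\ell<v\le y/4.
\end{equation}
For intervals $\Delta\subset[\tau,\tau+1]$ with $\tau=t+O(h)$, and $J\subset(\ell,\ell+O(1))$, it gives
\begin{equation}\label{g2}
\Gamma(\Delta\times J)=yx^{-3/2}\big(c\,m(\Delta)|J|/\tE I+o(1)\big).
\end{equation}

At the first $j$ with $r_j\le\ell$, put $X=T_j$ and $R=\ell-r_j$. For an interval $J\subset\RR_+$, and with $u=v\wedge y$,
\begin{align*}
\Xi(t',J)&:=e^{\beta t'-a(r-\ell)}\PP\{X>t',\ R\in J\}\\
&=\int_{v>\ell}e^{\beta(t'-\tau)-a(v-\ell)}\,\PP\{P^u>t'-\tau,\ I^u-(v-\ell)\in J\}\,\Gamma(d\tau,dv).
\end{align*}
By (\ref{cb}), the integrand is at most $C\,\PP\{A\ge\inf J\}(1+|t'-\tau|)^{-3/2}e^{-a(v-\ell)}$. Let $t'\ge x/2$. The part $\tau<x/4$ is $O(x^{-3/2})$ by (\ref{occ}), and the part $v>y/4$ is negligible. So (\ref{g1}) yields
\begin{equation}\label{xi}
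\Xi(t',J)\le C\,\PP\{A\ge\inf J\}\,yx^{-3/2},\qquad t'\ge x/2.
\end{equation}
It also shows that only bounded values of $t'-\tau$ and $v-\ell$ matter at this order. For $t'=t+O(h)$ and bounded $J$, we insert (\ref{g2}) and replace $K_u$ by $Q$, using (\ref{tv}). This gives
\begin{align*}
\frac{\Xi(t',J)}{yx^{-3/2}}&=\frac c{\tE I}\,\tE\Big\{\int_{\tau>t'-P}e^{\gamma(t'-\tau-P)}m(d\tau)\int_{J\cap[0,I)}e^{\alpha i}di\Big\}+o(1)\\
&=\frac{c\,\omega(t')\,\nu(J)}{\gamma\,\tE I}+o(1).
\end{align*}
By (\ref{xi}), the same holds for unbounded $J$.

Now $D_y(r)$ has the law of $X+D_y(\ell-R)$, with the process $D_y(\cdot)$ independent of $(X,R)$. The partition argument that ends the proof of Proposition \ref{cycle}, followed by Lemmas \ref{crude} and \ref{kap}, shows that $\PP\{X+D_y(\ell-R)\wedge h>t\}$ has the asserted asymptotics.

The error made by truncating at $h$ is at most $\PP\{X+D'>t,\ D'>h\}$, where $D'$ is an independent copy of $\bar D_y(\ell)$. By (\ref{xi}) and Lemma \ref{crude}, the part $D'\le x/4$ is at most $C\ell^4h^{-1/2}yx^{-3/2}e^{ar-\beta t}$. Since $X\le\bar D_y(r-\ell)$, the part $D'>x/4$ is at most
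\[
C\ell^4x^{-3/2}e^{a\ell-\beta t}\,\EE e^{\beta X}\le C\ell^4x^{-3/2}e^{ar-\beta t}.
\]
Both parts are of smaller order than the main term.
\halmos

\section{The sojourn time under SRPT}\label{s4}

Let $V(y)$ be the stationary sojourn time of a tagged customer of size $y$ under preemptive SRPT. Let $U(y)\le W$ be the work that it finds in customers with remaining service time at most $y$. The remaining work of the tagged customer and of all customers ahead of it starts at $y+U(y)$. The tagged customer is served only when nobody is ahead of it, so its remaining service time is the minimum of $y$ and the running infimum of this work. This is the admission rule of Section \ref{s3}. Hence
\begin{equation}\label{rep}
V(y)\stackrel d=y+U(y)+D_y\big(y+U(y)-A\big),
\end{equation}
where $U(y)$, $A$ and $D_y(\cdot)$ are independent.

Take $W$, $A$ and $(L_j)$ independent, where $W$ and $A$ have their original laws. With $Y_j=y-(A+L_j-W)^+$, define
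\begin{align}
G_x(y)&=\sum_{j\ge0}\EE\big\{\omega(x-y-W)\,\kappa(Y_j)\,e^{\theta W-\alpha A-(\gamma_{Y_j}-\gamma)x};\ Y_j>0\big\},\label{G}\\
H_x(y)&=\sup_{0\le s\le\theta}\{s(x-y)-x\Psi(s)\}.\label{H}
\end{align}
The $j$th term in (\ref{G}) describes a long interruption that starts when the tagged customer has remaining service time $Y_j$. We have $\gamma x-\theta y\le H_x(y)\le\gamma x$, and $H_x(y)=\gamma x-\theta y+O(y^2/x)$ if $y=o(x)$. If $\theta<\gamma_w$, then
\begin{equation}\label{Gb}
\varepsilon e^{-(\gamma_y-\gamma)x}\le G_x(y)\le C(1+y)e^{-(\gamma_y-\gamma)x}.
\end{equation}
The lower bound uses $\PP\{W\ge A\}>0$, which holds because $W$ is unbounded.

\begin{Prop}\label{cond}
Assume {\rm(C)} and $\theta<\gamma_w$. Let $x\to\infty$. If $q=0$, let $y\to x_B$ with $y=o(x)$; if $q>0$, let $y=x_B$. Then
\[
\PP\{V(y)>x\}\sim\frac c\gamma\,x^{-3/2}e^{-H_x(y)}G_x(y).
\]
\end{Prop}
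\Pf
Write $U=U(y)$. In both cases $\PP\{U\ne W\}\to0$. By passing to subsequences, we may treat two ranges of $y$ separately.

Let $y\le x^{1/40}$, and take $s=\theta_y$. By Markov's inequality and Lemma \ref{crude}, the event $W>x^{1/40}$ contributes at most $Ce^{sy-\gamma_yx}\EE\{e^{sW};W>x^{1/40}\}$, which can be ignored. On its complement, apply Proposition \ref{small} with $z=U-A$ and $w=y+U$. The conditional probability of $\{V(y)>x\}$ is
\[
x^{-3/2}e^{s(y+U)-aA-\gamma_yx}\,\Theta.
\]
We have $(s-\theta)y\to0$ and $\Theta\le C(1+W)F$. Dominated convergence gives
\[
x^{3/2}e^{\gamma_yx-\theta y}\,\PP\{V(y)>x\}=(c/\gamma)\,e^{(\gamma_y-\gamma)x}G_x(y)+o(F).
\]
The renewal measure of $(L_j)$ has an atom at zero, and gives mass at least $1/2$ to all sufficiently long intervals in $\RR_+$. As $f$ is monotone, $\sum_j\EE f(y-L_j)\ge\varepsilon F$. Restricting (\ref{G}) to $\{W\ge A\}$, we see that the main term is at least $\varepsilon F$. This proves the claim in this range.

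Let $y>x^{1/40}$, and take $s$ and $\ell$ as in Proposition \ref{large}. Since $\Psi_y-\Psi=O(e^{-\eta y})$ near $\theta$, we have $\beta x-sy=H_x(y)+o(1)$. By Markov's inequality and Lemma \ref{crude}, the event $\max\{W,A\}>\ell$ contributes $O(e^{-H_x(y)-\varepsilon\ell})$. Hence Proposition \ref{large} gives
\[
\PP\{V(y)>x\}\sim\frac c\gamma\,x^{-3/2}e^{-H_x(y)}\cdot\frac{\kappa_*y}{\tE I}\,\EE\{\omega(x-y-W)e^{\theta W-\alpha A}\}.
\]
Uniformly in $u\ge\ell$, we have $(\gamma_u-\gamma)x\to0$ and $\kappa(u)\to\kappa_*$. By the elementary renewal theorem, the factor after the dot is therefore asymptotic to $G_x(y)$.
\halmos

\subsection{An endpoint without mass}

\begin{Th}\label{nomass}
Suppose that $\PP\{B=x_B\}=0$ and that {\rm(C)} holds. Then, as $x\to\infty$,
\[
\PP\{V>x\}\sim\frac{x^{-3/2}}{\gamma\sqrt{2\pi\Psi''(\theta)}}\;\EE\big\{e^{-H_x(B)}G_x(B)\big\},
\]
with $G_x$ and $H_x$ as in {\rm(\ref{G})} and {\rm(\ref{H})}.
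\end{Th}
\Pf
Here $\theta<\gamma_w$, because $\Psi(s)<s$ in a neighborhood of $\theta$. Fix $\epsilon\in(0,1)$. By Proposition \ref{cond}, there are $y_0<x_B$ and $\epsilon'>0$ such that the ratio of its two sides is within $\epsilon$ of $1$ for all large $x$ and all $y\in[y_0,x_B)$ with $y\le\epsilon'x$. By (\ref{Gb}), and since $\gamma_y\to\gamma$ as $y\to x_B$, these sizes contribute at least $e^{-\gamma x-o(x)}$ to each side of the theorem. It suffices to show that the other sizes contribute $O(e^{-(\gamma+\varepsilon)x})$.

For $y>\epsilon'x$, both integrands are at most $C(1+y)e^{\theta y-\gamma x}$. This follows from (\ref{Gb}), and from (\ref{rep}) and Lemma \ref{crude} with the pair $(x_B,\theta)$. Now use $\Phi_B(\theta+3\eta)<\infty$.

We may take $y_0$ so close to $x_B$ that $(y_0,\theta_{y_0})$ is admissible and $\theta_{y_0}<\gamma_w$. For $y<y_0$, the same argument with this pair bounds both integrands by $Ce^{-\gamma_{y_0}x}$. Finally, $\gamma_{y_0}>\gamma$.
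\halmos

Proposition \ref{cycle} with $g=0$ shows that the ordinary busy period $P$ satisfies $\PP\{P>x\}\sim(c/\gamma)\nu(\RR_+)\omega(x)x^{-3/2}e^{-\gamma x}$; compare \cite{PR}. So (\ref{Gb}) and dominated convergence give $\PP\{V>x\}=o(\PP\{P>x\})$ for every queue covered by Theorem \ref{nomass}. The size of this gain is found in Section \ref{power}.

\subsection{An endpoint with mass}

Now let $q>0$. In this subsection we do not assume (C). Since $B$ is bounded and $B-A$ is non-lattice, the Cram\'er--Lundberg theorem (\cite{Asm}, Section XIII.5) gives $\PP\{W>x\}\sim C_we^{-\gamma_wx}$ for a constant $C_w>0$. This settles the case $q=1$, in which $V=W+x_B$.

If $q<1$ and $\Psi'(\gamma_w)\le1$, put $s=\gamma_w$, $a=\Psi(s)$ and $\beta=s-a$. Then $0<\beta<s$, and $\beta$ is the decay rate $\gamma_v$ of \cite{NZ}. Define $\PP_s=\PP_{x_B,s}$ as before, write $D=D_{x_B}$, and let
\[
C_*=\frac{q\,C_w\,s\,\Phi_A(-a)\,e^{\beta x_B}}{\beta\,\EE_sI}\int_0^\infty e^{ai}\,\PP_s\{I>i\}\,\EE e^{\beta D(x_B-i)}\,di.
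\]

\begin{Th}\label{mass}
Suppose that $0<q=\PP\{B=x_B\}<1$, and let $x\to\infty$.
\begin{enumerate}
\item[(i)] If $\Psi'(\gamma_w)>1$, then {\rm(C)} holds and $\PP\{V>x\}\sim(qc/\gamma)\,e^{\theta x_B}G(x)\,x^{-3/2}e^{-\gamma x}$. Here, with $Y_j=x_B-(A+L_j-W)^+$,
\[
G(x)=\sum_{j\ge0}\EE\{\omega(x-x_B-W)\,\kappa(Y_j)\,e^{\theta W-\alpha A};\ \delta(Y_j)=0\}.
\]
The function $G$ is constant if $B^*$ is non-arithmetic, and periodic otherwise.
\item[(ii)] If $\Psi'(\gamma_w)=1$, then $\PP\{V>x\}\sim C_*\sqrt{\Psi''(\gamma_w)/2\pi}\;x^{-1/2}e^{-\beta x}$.
\item[(iii)] If $\Psi'(\gamma_w)<1$, then $\PP\{V>x\}\sim C_*(1-\Psi'(\gamma_w))\,e^{-\beta x}$.
\end{enumerate}
\end{Th}
\Pf
(i) Since $\Psi'(0)<1$, condition (C) holds with $\theta<\gamma_w$. Proposition \ref{cond} applies to $V(x_B)$. The function $G$ is bounded away from zero, and $G_x(x_B)-G(x)\to0$ by dominated convergence. For $y<x_B$, the quantity $x^{3/2}e^{\gamma x}\PP\{V(y)>x\}$ is bounded, because $V(y)\le_{st}V(x_B)$ by (\ref{rep}). It tends to zero if $\delta(y)>0$, by (\ref{chernoff}) with $s'=\theta$ and $\Psi_y(\theta)<a'<\alpha$. As $\delta(B)>0$ almost surely on $\{B<x_B\}$, these customers can be ignored.

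(ii) and (iii). Call a random variable {\em short} if its tail is $O(x^{-3/2}e^{-\beta x})$. Sums of independent short variables are short. The variables $P^{x_B}$ and $\bar D_{x_B}(r)$ are short. So is $X+\bar D_{x_B}(X)$, if $X\ge0$ is independent of $\bar D_{x_B}(\cdot)$ and has an exponential moment of order larger than $s$. In case (ii) we have $s=\theta$, and these claims follow from (\ref{cb}) and Lemma \ref{crude}. In case (iii) they follow from (\ref{chernoff}), with $s'$ slightly above $s$ and $s'-a'>\beta$.

Let $y<x_B$. The remaining service time of a larger customer can reach $y$ only when no other customer with remaining service time at most $y$ is present; compare \cite{NZ}, Section 6. Hence $U(y)\le x_B+W^*$, where $W^*$ is the workload in the queue with service times $B^*$. Since $\Phi_A(-s)\Phi_{B^*}(s)<1$, the variable $W^*$ has an exponential moment of order larger than $s$. So $V(y)$ is short, uniformly in $y<x_B$, and only $V(x_B)$ matters.

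By (\ref{rep}), $\PP\{V(x_B)>x\}=\EE p_x(W)$, where $p_x(w)=\PP\{x_B+w+D(x_B+w-A)>x\}$. The function $p_x$ is non-decreasing, and $p_x(w)=O(x^{-3/2}e^{-\beta x})$ for fixed $w$. Let $\xi$ be exponential with rate $s$. Integration by parts and $\PP\{W>w\}\sim C_w\PP\{\xi>w\}$ give
\begin{equation}\label{expo}
\EE p_x(W)=(C_w+o(1))\,\EE p_x(\xi)+O(x^{-3/2}e^{-\beta x}).
\end{equation}

The event $\xi\le A$ contributes $O(x^{-3/2}e^{-\beta x})$ to $\EE p_x(\xi)$. On $\{\xi>A\}$, we decompose according to the last cycle that starts above level $x_B$. Up to and including that cycle, all thresholds equal $x_B$. Put $M_j=A+I_0+\dots+I_{j-1}$. Cycle $j$ starts above $x_B$ exactly when $\xi>M_j$, and then $\xi-M_j$ is again exponential. The contribution of $\{\xi>A\}$ is therefore
\begin{equation}\label{renewal}
\sum_{j\ge0}\EE\{e^{-sM_j}\phi(x-M_j-T_j)\}=\Phi_A(-a)\,e^{-\beta x}\sum_{j\ge0}\EE_s\hat\phi(x-M_j-T_j).
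\end{equation}
Here the cycles are i.i.d.\ with threshold $x_B$, we write $\hat\phi(t)=e^{\beta t}\phi(t)$, and
\[
\phi(t)=\PP\{\xi\le I^{x_B},\ x_B+\xi+P^{x_B}+D(x_B+\xi-I^{x_B})>t\}.
\]
The variable $\xi+P^{x_B}+D(x_B)$ is short, so $\hat\phi(t)=O((1+|t|)^{-3/2})$. As $\phi$ is monotone, $\hat\phi$ is directly Riemann integrable. The substitution $i=I^{x_B}-\xi$ gives
\[
\int_\RR\hat\phi(t)\,dt=\frac s\beta\,e^{\beta x_B}\int_0^\infty e^{ai}\,\PP_s\{I>i\}\,\EE e^{\beta D(x_B-i)}\,di.
\]

Under $\PP_s$, the sequence $M_j+T_j$ is a renewal process with a light-tailed delay and increments $P+I=S_N^A$. The increments are non-lattice, because $P+I=A_1$ when $B_1^*=0$. In case (iii), Wald's identity gives $\EE_s(P+I)=\EE_sI/(1-\Psi'(s))$. The key renewal theorem, (\ref{expo}) and (\ref{renewal}) then prove the claim.

In case (ii), it follows from (\ref{Kloc}), (\ref{cb}) and (\ref{idle}) that $\tP\{P+I>t\}\sim2c\,\tE I\,t^{-1/2}$. We use the strong renewal theorem of Caravenna \& Doney \cite{CD}: if a non-arithmetic law on $\RR_+$ has tail asymptotic to $bt^{-1/2}$, then its renewal measure of $(t-h,t]$ is asymptotic to $h/(\pi b\sqrt t)$ for every $h>0$. Renewals before $x/2$ contribute $O(x^{1/2}x^{-3/2})$ to the last sum in (\ref{renewal}). That sum is therefore asymptotic to $(2\pi c\,\tE I\sqrt x)^{-1}\int\hat\phi$. Since $1/(2\pi c)=\sqrt{\Psi''(\theta)/2\pi}$, the proof is complete.
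\halmos

\section{Complements}\label{s5}

\subsection{The power $-5/2$}\label{power}

For continuous service times, Theorem \ref{nomass} simplifies considerably. We say that $B$ has {\em tail rate} $\zeta\in(\theta,\infty]$ if $\PP\{B>u+v\}/\PP\{B>u\}\to e^{-\zeta v}$ as $u\uparrow x_B$, for every $v>0$. Every bounded $B$ has tail rate $\infty$. Phase-type, gamma and light-tailed Weibull distributions also have a tail rate. We use the convention $\infty\cdot0=0$.

\begin{Cor}\label{five}
Assume {\rm(C)}, and suppose that $B$ has no atoms in $(x_0,x_B]$ for some $x_0<x_B$. Then, for large $x$,
\[
\varepsilon x^{-5/2}e^{-\gamma x}\le\PP\{V>x\}\le Cx^{-5/2}e^{-\gamma x}\log x.
\]
If $B$ also has a tail rate $\zeta$, then $\PP\{V>x\}\sim C_Vx^{-5/2}e^{-\gamma x}$, where
\[
C_V=\frac{c\,\kappa_*\,\Phi_B'(\theta)}{\gamma\,(1-e^{-\theta x_B})}\sum_{j\ge0}\EE\exp\{\theta W-\alpha A-(\zeta-\theta)(A+L_j-W)^+\}.
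\]
\end{Cor}
\Pf
Here $\omega=1$. Let $\chi(u)=\EE\{e^{\theta B}-1;B\ge u\}/\Phi_B'(\theta)$. Linearizing (\ref{psi}) gives $\Psi(\theta)-\Psi_u(\theta)\sim\chi(u)$ as $u\uparrow x_B$. Moving from $\theta$ to $\theta_u$ increases $s-\Psi_u(s)$ by
\[
O\big((\Psi_u'(\theta)-1)^2\big)=O\big(\EE\{(1+B)e^{\theta B};B\ge u\}^2\big),
\]
which is $o(\chi(u))$ by the Cauchy--Schwarz inequality. Thus $\gamma_u-\gamma\sim\chi(u)$.

Since $\chi$ is continuous near $x_B$, it maps the measure $(e^{\theta u}-1)\PP\{B\in du\}/\Phi_B'(\theta)$ to Lebesgue measure near zero. Hence, for $b>0$,
\begin{equation}\label{unif}
\EE e^{\theta B-bx\chi(B)}\sim\frac{\Phi_B'(\theta)}{(1-e^{-\theta x_B})\,bx},\qquad bx\to\infty.
\end{equation}
By (\ref{Gb}), sizes above a large multiple of $\log x$ contribute $O(x^{-2})$ to $\EE\{e^{\theta B}G_x(B)\}$. For the other sizes, $H_x(y)=\gamma x-\theta y+o(1)$. Theorem \ref{nomass}, (\ref{Gb}) and (\ref{unif}) now give the two bounds, and also
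\[
\PP\{V>x\}\sim(c/\gamma)\,x^{-3/2}e^{-\gamma x}\,\EE\{e^{\theta B}G_x(B)\}.
\]

If $B$ has tail rate $\zeta$, then $\chi(u)$ is asymptotic to a constant times $e^{\theta u}\PP\{B>u\}$. So $\chi(u-v)/\chi(u)\to e^{(\zeta-\theta)v}$, and (\ref{unif}) gives, for $v\ge0$,
\[
x\,\EE\{\kappa(B-v)e^{\theta B-(\gamma_{B-v}-\gamma)x};B>v\}\to\frac{\kappa_*\Phi_B'(\theta)}{1-e^{-\theta x_B}}\,e^{-(\zeta-\theta)v}.
\]
We integrate this against $\sum_j\EE\{e^{\theta W-\alpha A};(A+L_j-W)^+\in dv\}$, a measure with bounded mass on unit intervals. To justify this, fix $u_1<x_B$ close to $x_B$. The part $B-v\le u_1$ is exponentially small in total. For $u-v>u_1$, iterating the ratio limit gives $\chi(u-v)\ge\varepsilon e^{\varepsilon v}\chi(u)$. By (\ref{unif}), the remaining part is then dominated by $Ce^{-\varepsilon v}$.
\halmos

\subsection{Poisson arrivals}\label{poisson}

Let $A$ be exponential with rate $\lambda$. Then $\Psi_u(s)=\lambda(\Phi_{B^u}(s)-1)$, and in the setting of Corollary \ref{five} we have $\lambda\Phi_B'(\theta)=1$. Under $\tP$ the idle period is exponential with rate $\lambda+\alpha$. Hence $\nu(di)=e^{-\lambda i}di$ and $\sum_j\EE\{e^{-\alpha A};A+L_j\in dv\}=\lambda\,dv$. By the Pollaczek--Khinchine formula $\Phi_W(s)=(1-\rho)s/(s-\Psi(s))$, the sum in $C_V$ equals
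\[
\lambda\Big(\Phi_W'(\theta)+\frac{\Phi_W(\theta)}{\zeta-\theta}\Big)=\frac{\lambda(1-\rho)}{\gamma(1-\theta/\zeta)}.
\]

The cycles in the residence time $R(y)=y+D_y(y-A)$ start at the levels of a Poisson process on $(0,y)$. This gives the formula of \cite{SM},
\begin{equation}\label{res}
\EE e^{\gamma R(y)}=\exp\int_0^ys_u\,du,\qquad s_u=\gamma+\lambda(\EE e^{\gamma P^u}-1).
\end{equation}
By the busy-period equation, $s_u$ is the smallest positive root of $s-\Psi_u(s)=\gamma$. Since $\kappa(y)=\lambda^{-1}e^{-\theta y}\EE e^{\gamma R(y)}$, we find
\[
C_V=\frac{(1-\rho)\exp\{-\int_0^{x_B}(\theta-s_u)\,du\}}{\lambda\gamma^2\sqrt{2\pi\lambda\Phi_B''(\theta)}\,(1-\theta/\zeta)(1-e^{-\theta x_B})}.
\]
For the $M/M/1$ queue with $\EE B=1$, we have $\theta=1-\sqrt\rho$, $\gamma=\theta^2$ and $\zeta=1$, so that
\[
\PP\{V>x\}\sim\frac{(1-\rho)\exp\{-\int_0^\infty(\theta-s_u)\,du\}}{2\sqrt\pi\,\rho^{5/4}(1-\sqrt\rho)^4}\;x^{-5/2}e^{-(1-\sqrt\rho)^2x}.
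\]

\subsection{Non-preemptive service}

The sojourn time $V'$ under non-preemptive SRPT has the same decay rate as $V$ \cite{NZ}. The exact asymptotics can differ.

\begin{Prop}
Under the assumptions of Theorem \ref{nomass},
\[
\PP\{V'>x\}\sim\frac{c\,\nu(\RR_+)}{\gamma\,x^{3/2}}\;\EE e^{\gamma B-\gamma_Bx}\;\sum_{j\ge0}\EE\{\omega(x-W)e^{\theta W-\alpha A};\,A+L_j<W\},
\]
where $\gamma_B$ is $\gamma_u$ evaluated at $u=B$.
\end{Prop}
\Pf
A customer of size $y$ has sojourn time $y+U'+\bar D_y(U'-A)$. Here $U'\le W$ is the work that it finds ahead of it, and $\PP\{U'\ne W\}\to0$ as $y\to x_B$. For fixed $r$, the proof of Proposition \ref{small} applies to $\bar D_y(r)$. All thresholds now equal $y$, so $f(v)=1\{v>0\}$. The derivative (\ref{deriv}) vanishes, so $\kappa$ is replaced by its value $\nu(\RR_+)$ at zero. Thus, as $t\to\infty$ and $y\to x_B$,
\[
t^{3/2}e^{\gamma_yt-\alpha r}\,\PP\{\bar D_y(r)>t\}=(c/\gamma)\,\omega(t)\,\nu(\RR_+)\sum_{j\ge0}\PP\{L_j<r\}+o(1).
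\]
For $y=o(x)$, put $r=U'-A$ and $t=x-y-U'$, and take expectations. Lemma \ref{crude} provides the domination, and $(\gamma_y-\gamma)y\to0$. Then integrate over $y$ as in the proof of Theorem \ref{nomass}.
\halmos

In the $M/M/1$ queue with $\EE B=1$, we have $\gamma_u-\gamma\sim\sqrt\rho\,e^{-\sqrt\rho u}$. So $\PP\{V'>x\}$ is asymptotic to a constant times $x^{-7/2+\sqrt\rho}e^{-\gamma x}$. Forbidding preemption makes the tail lighter by a factor of order $x^{1-\sqrt\rho}$.

\subsection{The role of Cram\'er's condition}

The gain over the busy period is not a consequence of light tails alone. Take Poisson arrivals, and let $B$ have density proportional to $(1+y)^{-4}e^{-y}$. Choose $\lambda$ so small that $\Psi'(1-)<1$. Then (C) fails, and $\gamma=1-\Psi(1)$. This is the intermediate case of Denisov \& Shneer \cite{DS}, whose result gives $\PP\{P>x\}=O(x^{-4}e^{-\gamma x})$.

\begin{Prop}\label{example}
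In this queue, $\liminf_{x\to\infty}\PP\{V>x\}/\PP\{P>x\}>0$.
\end{Prop}
\Pf
We have $V(y)\ge_{st}R(y)$, and (\ref{res}) remains valid. Since
\[
1-s_u\le\frac{\Psi(1)-\Psi_u(1)}{1-\Psi'(1-)}=O((1+u)^{-3}),
\]
we get $\EE e^{\gamma R(y)}\ge\varepsilon e^y$. Realize $R(y)$, $y\ge0$, as a process with independent increments, and let $\hat\PP$ be its law after tilting by $e^{\gamma R}$. Under $\hat\PP$ it has unit drift and jump intensity $\lambda e^{\gamma t}\PP\{P^y\in dt\}\,dy$. Jumps larger than $t$ occur at a rate of at most $\Pi(t)=\lambda\EE\{e^{\gamma P};P>t\}$, which is bounded and integrable. For $b>0$,
\[
\PP\{V>x\}\ge\varepsilon e^{-\gamma(x+b+1)}\,\hat\EE\int_0^\infty(1+y)^{-4}\,1\{x<R(y)\le x+b+1\}\,dy.
\]
The process passes $x$ at some $y\le x$. Its occupation density is at most one, so the overshoot exceeds $b$ with probability at most $\int_b^\infty\Pi(t)\,dt$. This is below $1/2$ for large $b$. With probability at least $e^{-\Pi(0)}$, no jump occurs in the next unit interval. Hence $\PP\{V>x\}\ge\varepsilon x^{-4}e^{-\gamma x}$ for large $x$.
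\halmos

\section{Conclusions}\label{s6}

Theorems \ref{nomass} and \ref{mass} sharpen the two SRPT theorems of \cite{NZ} from logarithmic to exact asymptotics. Under Cram\'er's condition and without mass at the endpoint, SRPT has a strictly lighter tail than preemptive LIFO, although the decay rates agree. For continuous service times with a tail rate, the gain is a factor of order $x$.

Two cases covered by the logarithmic results remain open at this precision. The first is that of lattice inter-arrival times, where we expect further periodic factors. The second is that of unbounded light-tailed service times that violate (C). Proposition \ref{example} shows that the answer there must have a different form.

\begin{thebibliography}{99}
\small
\bibitem{AW} Abate, J., Whitt, W. (1997). Asymptotics for $M/G/1$ low-priority waiting-time tail probabilities. {\em Queueing Systems} 25, 173--233.
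\bibitem{AD} Alili, L., Doney, R.A. (1999). Wiener--Hopf factorization revisited and some applications. {\em Stochastics and Stochastics Reports} 66, 87--102.
\bibitem{Asm} Asmussen, S. (2003). {\em Applied Probability and Queues}, 2nd ed. Springer.
\bibitem{BD} Bertoin, J., Doney, R.A. (1996). Some asymptotic results for transient random walks. {\em Adv. Appl. Probab.} 28, 207--226.
\bibitem{Bor} Borovkov, A.A. (2013). {\em Probability Theory}. Springer.
\bibitem{CD} Caravenna, F., Doney, R. (2019). Local large deviations and the strong renewal theorem. {\em Electron. J. Probab.} 24. arXiv:1612.07635.
\bibitem{DS} Denisov, D., Shneer, V. (2013). Asymptotics for the first passage times of L\'evy processes and random walks. {\em J. Appl. Probab.} 50, 64--84. arXiv:0712.0728.
\bibitem{Fel} Feller, W. (1971). {\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.
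\bibitem{Nudge} Grosof, I., Yang, K., Scully, Z., Harchol-Balter, M. (2021). Nudge: stochastically improving upon FCFS. {\em Proc. ACM Meas. Anal. Comput. Syst.} 5(2).
\bibitem{Kin} Kingman, J.F.C. (1962). The use of Spitzer's identity in the investigation of the busy period and other quantities in the queue $GI/G/1$. {\em J. Austral. Math. Soc.} 2, 345--356.
\bibitem{NWZ} Nuyens, M., Wierman, A., Zwart, B. (2008). Preventing large sojourn times using SMART scheduling. {\em Oper. Res.} 56, 88--101.
\bibitem{NZ} Nuyens, M., Zwart, B. (2006). A large-deviations analysis of the $GI/GI/1$ SRPT queue. {\em Queueing Systems} 54, 85--97. arXiv:math/0505450.
\bibitem{PR} Palmowski, Z., Rolski, T. (2006). On the exact asymptotics of the busy period in $GI/G/1$ queues. {\em Adv. Appl. Probab.} 38, 792--803.
\bibitem{Sch} Schrage, L. (1968). A proof of the optimality of the shortest remaining processing time discipline. {\em Oper. Res.} 16, 687--690.
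\bibitem{SM} Schrage, L., Miller, L. (1966). The queue $M/G/1$ with the shortest remaining processing time discipline. {\em Oper. Res.} 14, 670--684.
\bibitem{SK} Scully, Z., van Kreveld, L. (2021). When does the Gittins policy have asymptotically optimal response time tail? arXiv:2110.06326.
\bibitem{Stone} Stone, C. (1967). On local and ratio limit theorems. {\em Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part 2, 217--224.
\bibitem{VW} Vatutin, V.A., Wachtel, V. (2009). Local probabilities for random walks conditioned to stay positive. {\em Probab. Theory Related Fields} 143, 177--217.
\bibitem{YS} Yu, G., Scully, Z. (2024). Strongly tail-optimal scheduling in the light-tailed $M/G/1$. arXiv:2404.08826.
\end{thebibliography}

\end{document}
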